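# A short proof of asymptotic optimality in sequential anomaly detection under sampling constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sequential identification of anomalous data sources is considered, under two familywise error constraints, prior bounds on the number of anomalies, and a budget on the average number of observations per time instant. Tsopelakos and Fellouris showed that the optimal expected stopping time is attained to first order, without forced exploration, by sampling each source with a probability determined by the current estimate of the anomalous set. A short, self-contained proof is given of this theorem and of the accompanying lower bound and optimality criterion, under the original assumptions. The hardest step, exponential consistency, is reduced to one drift inequality for a sum of square roots of likelihood ratios. It is also shown that the original closed form for the optimal sampling frequencies is incorrect in two boundary regimes, and the correct one is provided.

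## I. Introduction

An operator who searches for compromised links or faulty sensors must follow many data streams, and can often read only a few of them at a time. Each stream poses a binary testing problem, and all of these problems must be settled quickly and reliably. When every stream is always observed, asymptotically optimal procedures were obtained by Song and Fellouris [2]. When the streams must be selected, as in [3], the problem is one of sequential design of experiments.

The classical approach, due to Chernoff [4] and Bessler [5], is to sample as if the maximum likelihood estimate were correct. Its analysis requires that this estimate settle quickly on the truth. Chernoff ensures this by assuming that every experiment distinguishes every pair of hypotheses. A weaker positivity assumption is used in [6], and rounds of forced exploration are inserted in [7]. In anomaly detection, however, an optimal design may ignore some sources altogether.

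Tsopelakos and Fellouris [1] showed that forced exploration is nevertheless unnecessary in this problem. They obtained a universal lower bound, a criterion for attaining it, and the asymptotic optimality of probabilistic sampling rules [1, Theorems 5.1–5.3]. Their consistency proof introduces a sequence of stopping times for each candidate set, estimates the sampling frequencies at these times, and then applies a general consistency theorem. The full argument uses six lemmas, and it repeatedly separates the cases in which the number of anomalies is known, at one of its bounds, or between them. Subsequent works quote the criterion or the lower bound [8], [10], or use forced exploration and stronger moment assumptions [9]. To our knowledge, none of them shortens the original proof.

The goal of this paper is to do so. The main step is to add up the square roots of the likelihood ratios of all false hypotheses against the true one. No term of this sum increases in conditional mean. Some terms may be frozen by the sampling rule, but *the largest one never is*. The sum therefore contracts geometrically, which gives exponential consistency without any information about sampling frequencies. The same one-step identity, with other exponents in place of $1/2$, controls the errors and the expected stopping time. The proofs of the four theorems below treat all forms of prior information at once.

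Several ingredients are borrowed. The policies are those of [1], [2], and the error bound follows [2]. Fractional moments of likelihood ratios go back to [4], and sums of their powers serve as potentials in the fixed-horizon analysis of Kartik, Nayyar and Mitra [11]. That a greedy rule succeeds when each false model is exposed by its own preferred action is the self-identifiability principle of Slivkins, Xu and Zuo [12], who use it to bound regret. The lower bound is the usual change-of-measure argument [1], [4], [13]. What we add is the largest-term contraction and the resulting proof.

One correction is unavoidable. The optimal frequencies in [1] are derived from a max-min problem, but in two boundary regimes the closed form stated there does not solve that problem. With those values, Theorems 5.1–5.3 of [1] are false, as we show by an example. We prove the three theorems with the true maximizer, which we compute. Outside these regimes, it coincides with the one in [1]. All references to [1] are to its arXiv version.

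Section II states the problem, Section III describes the policies, and Section IV treats probabilistic sampling rules. Section V contains the optimality theory and the correction, and Section VI concludes. The theorems are proved in Appendices A–C.

We write $[M]:=\{1,\dots,M\}$, $\triangle$ for symmetric difference, and $\wedge,\vee$ for minimum and maximum. The relations $x\sim y$, $x\gtrsim y$ and $x\lesssim y$ mean $\lim x/y=1$, $\liminf x/y\ge1$ and $\limsup x/y\le1$. Two standard martingale inequalities are used:

- *Ville's inequality* [14]: a nonnegative martingale that starts at $1$ ever reaches $e^t$ with probability at most $e^{-t}$.
- *The Azuma–Hoeffding inequality* [15]: a martingale that starts at $0$ and has increments in $[-1,1]$ is below $-\epsilon n$ at time $n$ with probability at most $e^{-\epsilon^2n/2}$.

## II. Problem formulation

There are $M$ independent sources. Source $i$ generates iid observations $X_i(1),X_i(2),\dots$, with density $f_{1i}$ if it is anomalous and $f_{0i}$ otherwise, relative to a $\sigma$-finite measure $\nu_i$. The only distributional assumption is
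$$
I_i:=\int f_{1i}\log\frac{f_{1i}}{f_{0i}}\,d\nu_i\in(0,\infty),\qquad J_i:=\int f_{0i}\log\frac{f_{0i}}{f_{1i}}\,d\nu_i\in(0,\infty).\tag{1}
$$
The anomalous set belongs to $\mathcal P:=\{A\subseteq[M]:\ell\le|A|\le u\}$, where $0\le\ell\le u\le M$, and $0<\ell<M$ if $\ell=u$. When it equals $A$, we write $\mathsf P_A$ and $\mathsf E_A$.

Let $Z(0),Z(1),\dots$ be iid vectors of independent uniform variables, independent of the sources. A *sampling rule* $R$ selects at time $n\ge1$ an $\mathcal F_{n-1}$-measurable set $R(n)\subseteq[M]$, where
$$
\mathcal F_0:=\sigma(Z(0)),\qquad \mathcal F_n:=\sigma\big(\mathcal F_{n-1},Z(n),\{X_i(n):i\in R(n)\}\big).
$$
Put $R_i(n):=\mathbf 1\{i\in R(n)\}$ and $N_i(n):=\sum_{m=1}^nR_i(m)$. A *policy* consists of a sampling rule, a stopping time $T\ge1$, and an adapted $\mathcal P$-valued sequence $(\Delta_n)$, with final decision $\Delta_T$. For every $A\in\mathcal P$ we require
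$$
\mathsf P_A(T<\infty,\ \Delta_T\setminus A\ne\emptyset)\le\alpha,\qquad \mathsf P_A(T<\infty,\ A\setminus\Delta_T\ne\emptyset)\le\beta,\tag{2}
$$
$$
\sum_{i=1}^M\mathsf E_A[N_i(T)]\le K\,\mathsf E_A[T],\tag{3}
$$
where $\alpha,\beta\in(0,1)$ and $K\in(0,M]$. Let $\mathcal J_A$ be the infimum of $\mathsf E_A[T]$ over all such policies.

Limits are taken as $\alpha,\beta\to0$ with
$$
|\log\alpha|\sim r\,|\log\beta|\quad\text{for some }r\in(0,\infty).\tag{4}
$$
When $\ell=u$, arbitrary rates are allowed. In that case the two events in (2) coincide, so we replace both $\alpha$ and $\beta$ by $\alpha\wedge\beta$, and (4) holds with $r=1$.

## III. A family of policies

In this section the sampling rule $R$ is arbitrary.

### A. Log-likelihood ratio statistics

The log-likelihood ratio of source $i$ is
$$
\Lambda_i(n):=\sum_{m=1}^nR_i(m)\log\frac{f_{1i}}{f_{0i}}(X_i(m)).
$$
Fix $A\in\mathcal P$. Let $Y_i(m)$ equal $\log(f_{1i}/f_{0i})(X_i(m))$ if $i\in A$, and its negative otherwise. Its mean under $\mathsf P_A$, denoted by $H_i=H_i(A)$, is $I_i$ or $J_i$ accordingly. For $C\subseteq[M]$, set
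$$
\Lambda_{A,C}(n):=\sum_{i\in A}\Lambda_i(n)-\sum_{i\in C}\Lambda_i(n)=\sum_{i\in A\triangle C}\sum_{m=1}^nR_i(m)Y_i(m).\tag{5}
$$
By (1), the two distributions of each source are mutually absolutely continuous. The sampling mechanism is the same under all hypotheses, so
$$
\mathsf P_C(F)=\mathsf E_A\big[e^{-\Lambda_{A,C}(n)}\mathbf 1_F\big],\qquad F\in\mathcal F_n.\tag{6}
$$

The following lemma will be used with $s=1$, with $s=1/2$, and with $s$ close to $0$.

**Lemma 3.1.** *For $s\in(0,1]$, let $\kappa_i(s):=-\log\mathsf E_A[e^{-sY_i(1)}]$. Then $\kappa_i(1)=0$, $\kappa_i(1/2)>0$, and $\liminf_{s\downarrow0}\kappa_i(s)/s\ge H_i$. Moreover,*
$$
\mathsf E_A\big[e^{-s\Lambda_{A,C}(n+1)}\mid\mathcal F_n\big]=\exp\Big\{-s\Lambda_{A,C}(n)-\sum_{i\in A\triangle C}\kappa_i(s)R_i(n+1)\Big\}.\tag{7}
$$
*Equivalently, the following process is a $\mathsf P_A$-martingale that starts at $1$:*
$$
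W_{C,s}(n):=\exp\Big\{-s\Lambda_{A,C}(n)+\sum_{i\in A\triangle C}\kappa_i(s)N_i(n)\Big\}.\tag{8}
$$

*Proof.* Write $Y=Y_i(1)$. We have $\mathsf E_A[e^{-Y}]=1$, and $Y$ is not constant because $H_i>0$. Jensen's inequality then gives $\mathsf E_A[e^{-Y/2}]<1$. Next, $\kappa_i(s)/s\ge\mathsf E_A[(1-e^{-sY})/s]$. As $s$ decreases from $1$ to $0$, the integrand increases from the integrable variable $1-e^{-Y}$ to $Y$, so monotone convergence applies. Finally, (7) holds because $R(n+1)$ is $\mathcal F_n$-measurable, while the $Y_i(n+1)$ are independent of one another and of $\mathcal F_n$. ∎

### B. Stopping and decision rules

Order the statistics as $\Lambda_{(1)}(n)\ge\dots\ge\Lambda_{(M)}(n)$, breaking ties in any fixed manner, and put $\Lambda_{(0)}:=\infty$ and $\Lambda_{(M+1)}:=-\infty$. Let $p(n)$ be the number of positive $\Lambda_i(n)$. The estimate $\Delta^R_n$ consists of the top $(p(n)\vee\ell)\wedge u$ sources. It maximizes $\sum_{i\in D}\Lambda_i(n)$ over $D\in\mathcal P$, so it is a *maximum likelihood estimate*.

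If $\ell=u$, let $T^R$ be the first time at which
$$
\Lambda_{(\ell)}-\Lambda_{(\ell+1)}\ge g:=|\log(\alpha\wedge\beta)|+\log(\ell(M-\ell)).
$$
If $\ell<u$, let $T^R$ be the first time at which one of the following holds:

- **(S1)** $\Lambda_{(\ell+1)}\le-a$ and $\Lambda_{(\ell)}-\Lambda_{(\ell+1)}\ge b'$;
- **(S2)** $\ell\le p\le u$ and no $\Lambda_i$ lies in $(-a,b)$;
- **(S3)** $\Lambda_{(u)}\ge b$ and $\Lambda_{(u)}-\Lambda_{(u+1)}\ge a'$.

The thresholds, as in [1], are
$$
a:=\log\frac M\beta,\qquad b:=\log\frac M\alpha,\qquad a':=\log\frac{uM}\beta,\qquad b':=\log\frac{(M-\ell)M}\alpha.
$$

For distinct $A,C\in\mathcal P$, define
$$
\big(h_{A,C},\,w_{A,C}\big):=\begin{cases}(|\log\alpha|,\ r)&\text{if }C\subset A,\\ (|\log\beta|,\ 1)&\text{if }C\supset A,\\ (|\log(\alpha\wedge\beta)|,\ r\vee1)&\text{otherwise.}\end{cases}\tag{9}
$$
Thus $h_{A,C}\sim w_{A,C}|\log\beta|$, and (2) implies that the decision $A$ has probability at most $e^{-h_{A,C}}$ under $\mathsf P_C$.

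**Proposition 3.1.** *(i) The policy $(R,T^R,\Delta^R)$ satisfies (2).*

*(ii) Let $A\in\mathcal P$. If $T^R>n\ge1$, then $\Lambda_{A,C}(n)<h_{A,C}+2\log M$ for some $C\in\mathcal P\setminus\{A\}$.*

*Proof.* (i) Let $k:=|A|$, and let $i$ and $j$ range over $A$ and $A^c$ respectively. By Ville's inequality for $W_{C,1}$, each of $\Lambda_j$, $-\Lambda_i$ and $\Lambda_j-\Lambda_i$ ever reaches $t$ with $\mathsf P_A$-probability at most $e^{-t}$. If $\ell=u$, an error forces $\Lambda_j-\Lambda_i\ge g$ for one of $\ell(M-\ell)$ pairs, and (2) follows.

Let $\ell<u$, and suppose that $j$ is declared anomalous. Under (S2) or (S3) we have $\Lambda_j\ge b$. Under (S1) exactly $\ell\le k$ sources are declared, so some $i$ is left out and $\Lambda_j-\Lambda_i\ge b'$. A false alarm therefore has probability at most $(M-k)e^{-b}+k(M-k)e^{-b'}\le\alpha$. Symmetrically, a missed detection has probability at most $ke^{-a}+k(M-k)e^{-a'}\le\beta$.

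(ii) Suppose that there is no such $C$. By removing, adding or exchanging one source, we obtain the following at time $n$, for all $i\in A$ and $j\notin A$:

- $\Lambda_i\ge b$ if $|A|>\ell$;
- $\Lambda_j\le-a$ if $|A|<u$;
- $\Lambda_i-\Lambda_j$ is at least $g$ if $\ell=u$, and at least $a'\vee b'$ if $\ell<u$.

Hence the stopping condition holds at time $n$, a contradiction. When $\ell<u$, the condition met is (S1), (S2) or (S3) according as $|A|=\ell$, $\ell<|A|<u$ or $|A|=u$. ∎

### C. Exponential consistency

Let $\sigma_A:=\inf\{n\ge1:\Delta^R_m=A\text{ for all }m\ge n\}$. The rule $R$ is *exponentially consistent* if $\mathsf P_A(\sigma_A>n)$ decays exponentially in $n$ for every $A\in\mathcal P$.

## IV. Probabilistic sampling rules

Let $\mathcal G_n\subseteq\mathcal F_n$ be generated by the sets sampled and the values observed up to time $n$, with $\mathcal G_0$ trivial. It does not include the randomization $Z(n)$ used to draw $R(n+1)$. We call $R$ *probabilistic* if there are vectors $c^R(D)\in[0,1]^M$, $D\in\mathcal P$, such that
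$$
\mathsf P_A\big(i\in R(n+1)\mid\mathcal G_n\big)=c^R_i(\Delta^R_n),\qquad n\ge1,\ i\in[M],\ A\in\mathcal P.\tag{10}
$$
Only the marginals are prescribed, so this covers all probabilistic rules of [1], including the Chernoff rule. Any choice of marginals is realized by the *Bernoulli* rule $R_i(n+1)=\mathbf 1\{Z_i(n)\le c_i^R(\Delta^R_n)\}$.

Since $\{T^R\ge n\}\in\mathcal G_{n-1}$, we have
$$
\sum_i\mathsf E_A[N_i(T^R)]=\sum_{n\ge1}\mathsf E_A\Big[\mathbf 1\{T^R\ge n\}\,\mathsf E_A\big[|R(n)|\mid\mathcal G_{n-1}\big]\Big].
$$
Therefore (3) holds for $T^R$ whenever
$$
\mathsf E|R(1)|\le K\qquad\text{and}\qquad\sum_ic^R_i(D)\le K\quad\text{for all }D\in\mathcal P.\tag{11}
$$
The condition on the initial sample is implicit in [1].

**Theorem 4.1.** *A probabilistic rule is exponentially consistent if*
$$
\text{for all distinct }C,D\in\mathcal P\text{ there is an }i\in C\triangle D\text{ with }c^R_i(D)>0.\tag{12}
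$$

*Proof.* See Appendix A. ∎

**Remark.** Condition (12) says that the design used at $D$ can distinguish $D$ itself from every rival. It need not distinguish two rivals from each other. The hypothesis of [1, Theorem 4.1] implies (12), because $C\setminus D\ne\emptyset$ when $|D|=\ell$, and $D\setminus C\ne\emptyset$ when $|D|=u$.

## V. Asymptotic optimality

### A. Notation

For $A\in\mathcal P$ and $c\in[0,1]^M$, let
$$
\Gamma_A(c):=\min_{C\in\mathcal P\setminus\{A\}}\frac1{w_{A,C}}\sum_{i\in A\triangle C}c_iH_i(A),\qquad V_A:=\max\Big\{\Gamma_A(c):c\in[0,1]^M,\ \sum_ic_i\le K\Big\}.\tag{13}
$$
The function $\Gamma_A$ is continuous and nondecreasing in each coordinate, and $c_i\equiv K/M$ shows that $V_A>0$. We denote by $c^*(A)$ *any* maximizer. An explicit one is given in Subsection V-E, but the proofs of the theorems do not use it.

A sampling rule $R$ is *asymptotically optimal under $\mathsf P_A$* if (3) holds for $T^R$ and $\mathsf E_A[T^R]\sim\mathcal J_A$. As in [1], the sampling rule is held fixed as $\alpha,\beta\to0$.

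### B. A universal asymptotic lower bound

**Theorem 5.1.** *For every $A\in\mathcal P$, we have $\mathcal J_A\gtrsim|\log\beta|/V_A$.*

*Proof.* See Appendix B. ∎

### C. A criterion for asymptotic optimality

**Theorem 5.2.** *Let $A\in\mathcal P$, and let $c\in[0,1]^M$ satisfy $\Gamma_A(c)>0$. Let $R$ be any sampling rule such that*
$$
\sum_{n\ge1}\mathsf P_A\big(N_i(n)<\rho n\big)<\infty\qquad\text{whenever }i\in[M]\text{ and }0<\rho<c_i.\tag{14}
$$
*Then $\mathsf E_A[T^R]\lesssim|\log\beta|/\Gamma_A(c)$. In particular, if (14) holds with $c=c^*(A)$ and (3) holds for $T^R$, then $R$ is asymptotically optimal under $\mathsf P_A$.*

*Proof.* See Appendix C. ∎

### D. Asymptotically optimal probabilistic sampling rules

**Theorem 5.3.** *Let $R$ be a probabilistic rule with $c^R_i(D)\ge c^*_i(D)$ for all $i\in[M]$ and $D\in\mathcal P$. Then $R$ is exponentially consistent. If it also satisfies (11), then it is asymptotically optimal under every $\mathsf P_A$, and*
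$$
\mathsf E_A[T^R]\sim\mathcal J_A\sim\frac{|\log\beta|}{V_A},\qquad A\in\mathcal P.
$$
*More generally, a probabilistic rule that satisfies (11) and (12) is asymptotically optimal under every $\mathsf P_A$ for which $\Gamma_A(c^R(A))=V_A$.*

*Proof.* See Appendix C. ∎

### E. The optimal sampling frequencies

It remains to express (13) in the parameters of [1]. Fix $A$ and put
$$
I^*:=\min_{i\in A}I_i,\quad J^*:=\min_{j\notin A}J_j,\quad\hat K:=\sum_{i\in A}\frac{I^*}{I_i},\quad\check K:=\sum_{j\notin A}\frac{J^*}{J_j},\quad\theta:=\frac{I^*}{J^*}.
$$
Terms that refer to an empty set of sources are omitted, and $1/0:=\infty$.

**Proposition 5.1.** *A maximizer in (13) is*
$$
c^*_i(A)=x\,I^*/I_i\quad(i\in A),\qquad c^*_j(A)=y\,J^*/J_j\quad(j\notin A),\tag{15}
$$
*where $x$ and $y$ are as follows.*

*(a) If $\ell<|A|<u$, then $V_A=yJ^*$, with*
$$
x=\frac K{\hat K+(\theta/r)\check K}\wedge\frac r\theta\wedge1,\qquad y=\frac{\theta x}r.
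$$

*(b) If $|A|=\ell<u$, and $\ell=0$ or $r\le1$, then $V_A=yJ^*$, with $x=0$ and $y=(K/\check K)\wedge1$.*

*(c) In the other cases with $|A|=\ell$, let $z:=0$ if $\ell=u$ and $z:=\theta/(r-1)$ if $\ell<u$, and let*
$$
\bar x:=\frac K{\hat K+z\check K}\wedge\frac1z\wedge1.
$$
*Then $V_A=(xI^*+yJ^*)/r$, with*
$$
x=\begin{cases}\bar x&\text{if }\hat K\le\theta\check K,\\ \bar x\wedge\big((K-\check K)^+/\hat K\big)&\text{if }\hat K>\theta\check K,\end{cases}\qquad y=\frac{K-x\hat K}{\check K}\wedge1.\tag{16}
$$

*(d) If $|A|=u>\ell$, use (b) and (c) with $(x,I^*,\hat K)$ and $(y,J^*,\check K)$ interchanged, and with $A,\ell,u,\theta,r,V_A$ replaced by $A^c,M-u,M-\ell,1/\theta,1/r,rV_A$.*

*Proof.* Given $c$, define $x,y\in[0,1]$ by $xI^*=\min_{i\in A}c_iI_i$ and $yJ^*=\min_{j\notin A}c_jJ_j$. In the three cases of (9), the minimum in (13) is attained by removing, adding and exchanging one source, respectively. Hence $\Gamma_A(c)$ is the smallest of the applicable terms among
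$$
\frac{xI^*}r\ \ (\text{if }|A|>\ell),\qquad yJ^*\ \ (\text{if }|A|<u),\qquad\frac{xI^*+yJ^*}{r\vee1}\ \ (\text{if }0<|A|<M).\tag{17}
$$
The cheapest vector with given $x,y$ has the form (15). We may therefore maximize over $(x,y)\in[0,1]^2$ subject to $x\hat K+y\check K\le K$.

In (a) the third term is redundant. One coordinate can be lowered without loss until $y=\theta x/r$, and the farthest feasible point on this ray is optimal. In (b) the objective is $yJ^*$.

In (c) we may impose $y\ge zx$. This is vacuous if $\ell=u$. If $\ell<u$ and $y<zx$, the objective equals $yJ^*$ and is unchanged by lowering $x$ to $y/z$. On $\{y\ge zx\}$ the objective is $(xI^*+yJ^*)/r$, the feasible range of $x$ is $[0,\bar x]$, and the best $y$ for each $x$ is the one in (16). With this $y$, the function $xI^*+yJ^*$ has slope $I^*$ up to $x=(K-\check K)^+/\hat K$, and slope $I^*-J^*\hat K/\check K$ afterwards. The second slope is nonnegative exactly when $\hat K\le\theta\check K$, which gives (16).

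Finally, the substitutions in (d) multiply the objective by $r$ and preserve the constraints. ∎

**Remark.** These are the values $x_A,y_A$ of [1, Theorem 5.1], with one exception. In case (c) with $\ell<u$, the formulas of [1] always give $x=\bar x$. By the slope computation above, this fails to be a maximizer exactly when
$$
\hat K>\theta\check K\qquad\text{and}\qquad\bar x>(K-\check K)^+/\hat K.
$$
The same happens in the mirror-image case of (d). In these two regimes, Theorem 5.3 shows that the lower bound stated in [1] is too large. The frequencies of [1] still satisfy (12). The corresponding rules are therefore exponentially consistent and, under (11), asymptotically optimal for every $A$ outside these regimes.

### F. An example

Let $M=u=3$, $\ell=2$, $K=1$, $r=2$, and $I_i=J_i=1$ for all $i$. For $|A|=2$ we must maximize $\min\{y,(x+y)/2\}$ subject to $2x+y\le1$. The solution is $x=0$, $y=1$, so $V_A=1/2$ and
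$$
\mathcal J_A\sim2|\log\beta|.
$$
In contrast, [1, Theorem 5.1] gives $x_A=y_A=1/3$ and asserts $\mathcal J_A\gtrsim3|\log\beta|$.

The Bernoulli rule built from the frequencies of [1] samples every source with probability $1/3$, whatever the estimate. For this rule, inequality (19) below applies with $\bar c=(1/3,1/3,1/3)$ and gives $\mathsf E_A[T^R]\gtrsim3|\log\beta|$. It is thus not asymptotically optimal.

## VI. Conclusions and extensions

The optimality theory of [1], with corrected frequencies, follows from a change of measure and the one-step identity (7). No forced exploration and no moment assumption beyond (1) are needed. We have not tried to optimize the rate of consistency.

The contraction in Appendix A uses only that there are finitely many hypotheses, that the estimate maximizes the likelihood, and that the design attached to a hypothesis distinguishes it from its rivals. It may therefore be useful in general controlled sensing, where the optimality of Chernoff's unmodified procedure under a weak identifiability assumption was conjectured in [6]. We do not pursue this here.

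## Appendix A

In this appendix we prove exponential consistency. In all three appendices $A\in\mathcal P$ is fixed and $C$ ranges over $\mathcal P\setminus\{A\}$.

*Proof of Theorem 4.1.* Define
$$
U_C(n):=e^{-\Lambda_{A,C}(n)/2},\qquad U(n):=\sum_CU_C(n).
$$
Let $\delta_i:=1-e^{-\kappa_i(1/2)}\in(0,1)$, and let $\delta$ be the smallest positive number among the products $\delta_ic_i^R(D)$, $i\in[M]$, $D\in\mathcal P$.

Take $s=1/2$ in (7), keep a single source $i\in A\triangle C$ in the sum, and condition on $\mathcal G_n$. By (10), for $n\ge1$,
$$
\mathsf E_A[U_C(n+1)\mid\mathcal G_n]\le\big(1-\delta_i\,c^R_i(\Delta^R_n)\big)\,U_C(n)\qquad\text{for every }i\in A\triangle C.\tag{18}
$$
Thus no term of $U$ increases in conditional mean. By (12), the factor in (18) can be made at most $1-\delta$ whenever $\Delta^R_n\in\{A,C\}$.

This applies to a largest term of $U(n)$. Indeed, if $\Delta^R_n=A$, it applies to every term. If $\Delta^R_n\ne A$, it applies to $C=\Delta^R_n$, whose term is largest because $\Delta^R_n$ maximizes the likelihood. Consequently,
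$$
\mathsf E_A[U(n+1)\mid\mathcal G_n]\le U(n)-\delta\max_CU_C(n)\le\Big(1-\frac\delta{|\mathcal P|}\Big)U(n).
$$
By (7), $\mathsf E_A[U(1)]\le|\mathcal P|$. On $\{\Delta^R_n\ne A\}$, the term with $C=\Delta^R_n$ is at least $1$. Hence
$$
\mathsf P_A(\Delta^R_n\ne A)\le\mathsf E_A[U(n)]\le|\mathcal P|\Big(1-\frac\delta{|\mathcal P|}\Big)^{n-1}.
$$
The theorem follows from $\mathsf P_A(\sigma_A>n)\le\sum_{m\ge n}\mathsf P_A(\Delta^R_m\ne A)$. ∎

## Appendix B

In this appendix we prove the lower bound.

*Proof of Theorem 5.1.* Take a policy that satisfies (2) and (3) and has $\mathsf E_A[T]<\infty$. Set $\bar c_i:=\mathsf E_A[N_i(T)]/\mathsf E_A[T]$ and $F:=\{T<\infty,\Delta_T=A\}$. By (2), $\mathsf P_A(F)\ge1-\alpha-\beta$ and $\mathsf P_C(F)\le e^{-h_{A,C}}$. Applying (6) on each event $\{T=n\}$ gives
$$
\mathsf E_A\big[\exp\{h_{A,C}\mathbf 1_F-\Lambda_{A,C}(T)\}\big]\le e^{h_{A,C}}\,\mathsf P_C(F)+1\le2.
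$$
The variable $Y_i(m)$ is integrable and independent of $R_i(m)\mathbf 1\{T\ge m\}$. By (5) and Fubini's theorem, $\Lambda_{A,C}(T)$ is therefore integrable, with mean $\mathsf E_A[T]\sum_{i\in A\triangle C}\bar c_iH_i$. Jensen's inequality now yields
$$
\mathsf E_A[T]\sum_{i\in A\triangle C}\bar c_iH_i\ge(1-\alpha-\beta)h_{A,C}-\log2.
$$
Dividing by $w_{A,C}$ and minimizing over $C$, we obtain
$$
\mathsf E_A[T]\;\Gamma_A(\bar c)\ge\min_C\frac{(1-\alpha-\beta)h_{A,C}-\log2}{w_{A,C}}\sim|\log\beta|.\tag{19}
$$
The right-hand side does not depend on the policy, and $\Gamma_A(\bar c)\le V_A$ by (3). ∎

## Appendix C

In this appendix we prove the two optimality theorems.

*Proof of Theorem 5.2.* Fix $\lambda\in(0,1)$. By Lemma 3.1, there is an $s\in(0,1]$ such that $\kappa_i(s)\ge\lambda sH_i$ for all $i$. Set
$$
\gamma:=\lambda^2\Gamma_A(c),\qquad\eta:=s\gamma(r\wedge1),\qquad t:=\max_C\frac{h_{A,C}+2\log M}{w_{A,C}}\sim|\log\beta|,
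$$
and let $E_n:=\{N_i(n)\ge\lambda c_in\text{ for all }i\}$.

On $E_n$, the definition of $\Gamma_A$ gives $\sum_{i\in A\triangle C}\kappa_i(s)N_i(n)\ge s\,w_{A,C}\,\gamma n$ for every $C$. On $\{T^R>n\}$, Proposition 3.1(ii) gives $\Lambda_{A,C}(n)<w_{A,C}\,t$ for some $C$. If both events occur and $n\ge t/\gamma$, then for this $C$,
$$
W_{C,s}(n)\ge e^{s\,w_{A,C}(\gamma n-t)}\ge e^{\eta(n-t/\gamma)}.
$$
Each $W_{C,s}(n)$ has mean $1$, so Markov's inequality gives
$$
\mathsf P_A(T^R>n)\le\mathsf P_A(E_n^c)+|\mathcal P|\,e^{-\eta(n-t/\gamma)},\qquad n\ge t/\gamma.
$$
Summing over $n$, we obtain
$$
\mathsf E_A[T^R]\le\frac t\gamma+1+\sum_{n\ge1}\mathsf P_A(E_n^c)+\frac{|\mathcal P|}{1-e^{-\eta}}.
$$
The series converges by (14), and only $t$ depends on $\alpha$ and $\beta$. Letting $\alpha,\beta\to0$ and then $\lambda\uparrow1$ proves the upper bound. The optimality statement follows from Proposition 3.1(i) and Theorem 5.1. ∎

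*Proof of Theorem 5.3.* If $c^R(D)\ge c^*(D)$ for all $D$, then $\Gamma_D(c^R(D))\ge V_D>0$ for all $D$. This implies (12), and Theorem 4.1 gives exponential consistency. Under (11) we also have $\Gamma_D(c^R(D))=V_D$. It therefore suffices to prove the last assertion. Since (11) implies (3), by Theorem 5.2 we need only verify (14) for $c=c^R(A)$.

Fix $i$ and $\rho=c_i-2\epsilon$ with $\epsilon>0$. Let
$$
S(n):=\sum_{m=1}^n\mathsf P_A\big(i\in R(m)\mid\mathcal G_{m-1}\big).
$$
Every summand with $m>\sigma_A$ equals $c_i$, so $S(n)\ge c_in-\sigma_A$. Moreover, $N_i(n)-S(n)$ is a $(\mathcal G_n)$-martingale with increments in $[-1,1]$. By the Azuma–Hoeffding inequality,
$$
\mathsf P_A(N_i(n)<\rho n)\le\mathsf P_A(\sigma_A>\epsilon n)+\mathsf P_A\big(N_i(n)-S(n)<-\epsilon n\big)\le\mathsf P_A(\sigma_A>\epsilon n)+e^{-\epsilon^2n/2}.
$$
The right-hand side is summable by Theorem 4.1. ∎

## References

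[1] A. Tsopelakos and G. Fellouris, "Sequential anomaly detection under sampling constraints," arXiv:2111.09989.

[2] Y. Song and G. Fellouris, "Asymptotically optimal, sequential, multiple testing procedures with prior information on the number of signals," *Electronic Journal of Statistics*, vol. 11, 2017.

[3] K. Cohen and Q. Zhao, "Active hypothesis testing for anomaly detection," *IEEE Transactions on Information Theory*, vol. 61, no. 3, 2015.

[4] H. Chernoff, "Sequential design of experiments," *Annals of Mathematical Statistics*, vol. 30, no. 3, pp. 755–770, 1959.

[5] S. A. Bessler, "Theory and applications of the sequential design of experiments, k-actions and infinitely many experiments," Technical Reports 55 and 56, Department of Statistics, Stanford University, 1960.

[6] N. K. Vaidhiyan, S. P. Arun, and R. Sundaresan, "Neural dissimilarity indices that predict oddball detection in behaviour," arXiv:1505.02362.

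[7] S. Nitinawarat, G. K. Atia, and V. V. Veeravalli, "Controlled sensing for multihypothesis testing," *IEEE Transactions on Automatic Control*, vol. 58, no. 10, pp. 2451–2464, 2013.

[8] A. Tsopelakos and G. Fellouris, "Ordering sampling rules for sequential anomaly identification under sampling constraints," arXiv:2309.14528.

[9] A. Tsopelakos and G. Fellouris, "Sequential anomaly identification with observation control under generalized error metrics," arXiv:2412.04693.

[10] A. Tsopelakos, G. Fellouris, and O. Milenkovic, "Sequential anomaly identification with sampling constraints for composite hypotheses," arXiv:2611.10921.

[11] D. Kartik, A. Nayyar, and U. Mitra, "Fixed-horizon active hypothesis testing," arXiv:1911.06912.

[12] A. Slivkins, Y. Xu, and S. Zuo, "Greedy algorithm for structured bandits: A sharp characterization of asymptotic success / failure," arXiv:2503.04010.

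[13] A. Garivier and E. Kaufmann, "Optimal best arm identification with fixed confidence," in *Conference on Learning Theory*, 2016, pp. 998–1027.

[14] J. Ville, *Étude critique de la notion de collectif*. Gauthier-Villars, 1939.

[15] K. Azuma, "Weighted sums of certain dependent random variables," *Tôhoku Mathematical Journal*, vol. 19, no. 3, pp. 357–367, 1967.
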